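\documentclass[a4paper,11pt]{article}

\usepackage{amsmath,amsthm,amssymb}
\usepackage[shortlabels]{enumitem}
\usepackage[margin=1in]{geometry}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newtheorem{problem}{Problem}
\newtheorem{definition}{Definition}

\title{{\bf A Short Proof of the Ju--Huang Theorem\\ on Near Optimal Colourability}}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
A graph family is \emph{near optimal colourable} if its members satisfy $\chi\leq\max\{c,\omega\}$ for some constant $c$. Ju and Huang determined, apart from a few exceptional cases, which families of $(H_1,H_2)$-free graphs have this property. Almost all of their proof is spent on $(2K_2,P_4\vee K_n)$-free graphs. We give a short proof of their theorem, in which this case takes two elementary lemmas. The lemmas show that a $(2K_2,P_4\vee K_n)$-free graph with no pair of comparable vertices is complete or has clique number at most $3n$. It follows that $\chi=\omega$ as soon as $\omega>3n$, and that $c$ can be taken quadratic in $n$ rather than exponential.
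\end{abstract}

\section{Introduction}\label{sec:intro}

We consider finite simple graphs. As usual, $P_n$, $C_n$ and $K_n$ are the $n$-vertex path, cycle and complete graph, and $K_n-e$ is $K_n$ with one edge deleted. The complement of $G$ is $\overline{G}$. The disjoint union of $G$ and $H$ is $G+H$, their join is $G\vee H$, and $rG$ consists of $r$ disjoint copies of $G$. The \emph{paw} is $(K_2+K_1)\vee K_1$. A graph \emph{contains} $H$ if one of its induced subgraphs is isomorphic to $H$, and is \emph{$H$-free} otherwise. It is \emph{$(H_1,H_2)$-free} if it contains neither $H_1$ nor $H_2$. We write $\chi(G)$ for the chromatic number of $G$ and $\omega(G)$ for its clique number.

Following Gy\'arf\'as~\cite{Gy87}, a graph family is \emph{$\chi$-bounded} if the chromatic number of its members is bounded by a function of their clique number. Ju and Huang~\cite{JH24} introduced a much more restrictive condition.

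\begin{definition}
A family $\mathcal{G}$ of graphs is \emph{near optimal colourable} if, for some constant $c$, the inequality $\chi(G)\leq\max\{c,\omega(G)\}$ holds for all $G\in\mathcal{G}$.
\end{definition}

An earlier example is due to Brause, Randerath, Schiermeyer and Vumar~\cite{BRSV19}, who showed that $c=3$ works for $(2K_2,P_4\vee K_1)$-free graphs. Karthick and Mishra~\cite{KM17} gave bounds of the form $\omega+O(1)$ for several subclasses of $2K_2$-free graphs. The main theorem of~\cite{JH24} treats all pairs of forbidden induced subgraphs, in terms of the sets
\begin{align*}
\mathcal{X}'&=\{P_4\vee K_n: n\geq 1\}\cup\{(K_2+K_1)\vee K_n: n\geq 2\},\\
\mathcal{X}&=\mathcal{X}'\cup\{\text{paw}\}\cup\{K_n-e: n\geq 4\}\cup\{K_n: n\geq 3\}.
\end{align*}

\begin{theorem}[Ju and Huang~\cite{JH24}]\label{thm:main}
Suppose that neither $H_1$ nor $H_2$ is an induced subgraph of $P_4$, and let $\mathcal{G}$ be the family of $(H_1,H_2)$-free graphs.
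\begin{enumerate}[(i)]
\item If $\mathcal{G}$ is near optimal colourable, then, possibly after exchanging $H_1$ and $H_2$, the graph $H_1$ is a forest and $H_2\in\mathcal{X}$.
\item If $H_2\in\mathcal{X}'$, then $\mathcal{G}$ is near optimal colourable if and only if $H_1=2K_2$.
\end{enumerate}
\end{theorem}

The difficulty lies in showing that $(2K_2,P_4\vee K_n)$-free graphs are near optimal colourable. Ju and Huang first deal with graphs containing a long antihole. They then argue by induction on $n$, with the theorem of~\cite{BRSV19} as the base case. The Strong Perfect Graph Theorem~\cite{CRST06} supplies an induced $C_5$, and the vertices around it are analysed in two cases and twenty claims. The constant $c$ obtained is exponential in $n$. (Our comparisons refer to the arXiv version of~\cite{JH24}.) The later work that we know of, such as~\cite{ACK25,CK25}, concerns the cases that Theorem~\ref{thm:main} leaves undecided.

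\subsection*{Our Contributions}

We prove Theorem~\ref{thm:main} in full, with no induction on $n$, no analysis of holes or antiholes in the graph to be coloured, and no perfect graph theory. Two distinct nonadjacent vertices are \emph{comparable} if the neighbourhood of one includes that of the other. The hard case of Theorem~\ref{thm:main} follows at once from the next statement.

\begin{theorem}\label{thm:structure}
Let $n\geq 1$, and let $G$ be a $(2K_2,P_4\vee K_n)$-free graph with no pair of comparable vertices. Then $G$ is complete or $\omega(G)\leq 3n$.
\end{theorem}

Deleting one vertex of a comparable pair is a standard reduction, and Ju and Huang also make it. What is new here is that, when $\omega>3n$, this reduction alone leads all the way down to a clique. Comparable vertices have also been played against $2K_2$-freeness in the study of vertex-critical graphs, for example by Adekanye, Bury, Cameron and Knodel~\cite{ABCK24}. The step in Lemma~\ref{lem:anti} that forces the edge $a'b'$ occurs, for particular vertices around a $C_5$, as Claim~14 of~\cite{JH24}. For the necessary conditions in Theorem~\ref{thm:main} we use the same examples as~\cite{JH24}, in a somewhat shorter argument.

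Section~\ref{sec:pre} collects the standard facts that we need. Section~\ref{sec:main} derives Theorem~\ref{thm:main} from Theorem~\ref{thm:structure}, which is proved in Section~\ref{sec:core}. Section~\ref{sec:conc} gives an algorithmic consequence and a question.

\section{Preliminaries}\label{sec:pre}

The neighbourhood of a vertex $v$ is denoted by $N(v)$. Two disjoint vertex sets are \emph{complete} to each other if all edges between them are present, and \emph{anti-complete} if none is. We identify a vertex $v$ with $\{v\}$ when using these terms.

The only result that Theorem~\ref{thm:main} needs from outside this paper is the following, which is used for the necessary conditions.

\begin{theorem}[Erd\H{o}s~\cite{Er59}]\label{thm:erdos}
For every $k$, some graph has chromatic number greater than $k$ and no cycle of length at most $k$.
\end{theorem}

We recall two more well-known facts together with their proofs.

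\begin{lemma}[Wagon~\cite{Wa80}]\label{lem:wagon}
Every $2K_2$-free graph $G$ satisfies $\chi(G)\leq\binom{\omega(G)+1}{2}$.
\end{lemma}

\begin{proof}
Fix a maximum clique $K$. For each vertex $v$ the set $K\setminus N(v)$ is nonempty. Colour $v$ with this set if it is a singleton, and with any two-element subset of it otherwise. Two adjacent vertices coloured $\{a,b\}$ would induce a $2K_2$ together with $a$ and $b$. Two adjacent vertices coloured $\{a\}$ would extend $K\setminus\{a\}$ to a clique larger than $K$. So the colouring is proper, and it uses at most $|K|+\binom{|K|}{2}$ colours.
\end{proof}

\begin{lemma}\label{lem:reduce}
Every graph $G$ has an induced subgraph $G'$ with no pair of comparable vertices such that $\chi(G')=\chi(G)$ and $\omega(G')=\omega(G)$.
\end{lemma}

\begin{proof}
Suppose that $u,v$ are comparable, with $N(u)\subseteq N(v)$. A colouring of $G-u$ extends to $G$ by giving $u$ the colour of $v$, and $v$ can replace $u$ in any clique. Hence deleting $u$ changes neither $\chi$ nor $\omega$. Repeat as long as possible.
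\end{proof}

\section{The Main Result}\label{sec:main}

In this section we assume Theorem~\ref{thm:structure} and deduce Theorem~\ref{thm:main}. We begin with the positive part.

\begin{corollary}\label{cor:colour}
Let $n\geq1$ and let $G$ be $(2K_2,P_4\vee K_n)$-free. If $\omega(G)>3n$, then $\chi(G)=\omega(G)$. In all cases,
\[
\chi(G)\leq\max\left\{\binom{3n+1}{2},\ \omega(G)\right\}.
\]
\end{corollary}

\begin{proof}
If $\omega(G)>3n$, then the graph $G'$ of Lemma~\ref{lem:reduce} is complete by Theorem~\ref{thm:structure}, so $\chi(G)=\omega(G)$. If $\omega(G)\leq 3n$, apply Lemma~\ref{lem:wagon}.
\end{proof}

The necessary conditions come from three graphs, defined for each $k\geq 2$. Let $W_k=\overline{C_{2k+1}}$ and $X_k=C_5\vee K_k$. Let $Y_k$ be obtained from $C_5$ by substituting a copy of $K_k$ for each of two nonadjacent vertices.

\begin{lemma}\label{lem:examples}
Each of $W_k$, $X_k$, $Y_k$ is $3K_1$-free and satisfies $\chi>\omega\geq k$. Moreover, $W_k$ and $X_k$ are $2K_2$-free, and no vertex of $Y_k$ has a neighbourhood containing $P_4$ or the paw.
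\end{lemma}

\begin{proof}
The complements $C_{2k+1}$ and $C_5+kK_1$ of $W_k$ and $X_k$ contain neither $K_3$ nor $C_4$, so $W_k$ and $X_k$ are $(3K_1,2K_2)$-free. The graph $Y_k$ is $3K_1$-free because $C_5$ is.

The clique numbers of $W_k$, $X_k$, $Y_k$ are $k$, $k+2$, $k+1$, respectively, and $\chi(X_k)=k+3$. Both $W_k$ and $Y_k$ have $2\omega+1$ vertices, while a colour class has at most two. So $\chi>\omega$ for them as well.

Finally, a neighbourhood in $Y_k$ induces either a disjoint union of two cliques or $K_{k+1}-e$. Neither contains $P_4$ or the paw, since each of these two graphs contains $P_3$ and has at least two nonedges.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Suppose that $\mathcal{G}$ is near optimal colourable with constant $c$, and fix an integer $k\geq\max\{3,c,|V(H_1)|,|V(H_2)|\}$. The graph given by Theorem~\ref{thm:erdos} has $\omega=2$ and $\chi>k$, so it is not in $\mathcal{G}$. It therefore contains $H_1$ or $H_2$, and that graph must be a forest. Say $H_1$ is a forest. A $3K_1$-free forest is bipartite, so has at most four vertices, and by inspection it is $2K_2$ or an induced subgraph of $P_4$. Thus
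\begin{equation}\label{eq:forest}
H_1 \text{ contains } 3K_1, \quad\text{or}\quad H_1=2K_2.
\end{equation}

By Lemma~\ref{lem:examples}, none of $W_k$, $X_k$, $Y_k$ is in $\mathcal{G}$. By~\eqref{eq:forest}, $W_k$ and $X_k$ are $H_1$-free, so both contain $H_2$. Hence $\overline{H_2}$ is a proper induced subgraph of $C_{2k+1}$, and so has no cycle. It is also an induced subgraph of $C_5+kK_1$, and therefore of $P_4+kK_1$. Consequently $\overline{H_2}$ is $mK_1$, $K_2+mK_1$, $P_3+mK_1$ or $P_4+mK_1$ for some $m\geq 0$. That is, $H_2$ is one of
\[
K_m,\qquad K_{m+2}-e,\qquad (K_2+K_1)\vee K_m,\qquad P_4\vee K_m.
\]
Removing the induced subgraphs of $P_4$ from this list leaves exactly $\mathcal{X}$. This proves (i).

For (ii), let $H_2\in\mathcal{X}'$, and suppose first that $\mathcal{G}$ is near optimal colourable. As $H_2$ has a triangle, the forest found above is indeed $H_1$. Some vertex of $H_2$ has a neighbourhood containing $P_4$ or the paw, so $Y_k$ is $H_2$-free by Lemma~\ref{lem:examples}. Then $Y_k$ contains $H_1$. Hence $H_1$ is $3K_1$-free, and \eqref{eq:forest} gives $H_1=2K_2$.

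Conversely, let $H_1=2K_2$. Since $H_2$ is an induced subgraph of $P_4\vee K_n$ for some $n\geq 1$, every graph in $\mathcal{G}$ is $(2K_2,P_4\vee K_n)$-free, and Corollary~\ref{cor:colour} applies.
\end{proof}

\section{$(2K_2,P_4\vee K_n)$-free Graphs}\label{sec:core}

It remains to prove Theorem~\ref{thm:structure}. Throughout this section, $n\geq 1$ and $G$ is a $(2K_2,P_4\vee K_n)$-free graph with no pair of comparable vertices. Thus, whenever $v$ and $a$ are distinct and nonadjacent, the set $N(v)\setminus N(a)$ is nonempty.

\begin{lemma}\label{lem:anti}
No vertex of $G$ is anti-complete to a clique on $n+2$ vertices.
\end{lemma}

\begin{proof}
Suppose that $v$ is anti-complete to a clique $A$ with $|A|=n+2$. For each $a\in A$ choose a vertex $a'\in N(v)\setminus N(a)$, and note that $a'\notin A$. The vertex $a'$ is adjacent to every $b\in A\setminus\{a\}$, since otherwise $\{v,a',a,b\}$ induces a $2K_2$. In particular, the $n+2$ vertices $a'$ are distinct.

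They also form a clique. Indeed, if $a'$ and $b'$ were nonadjacent for distinct $a,b\in A$, then $a'$-$b$-$a$-$b'$ would be an induced $P_4$ complete to the $n$-vertex clique $A\setminus\{a,b\}$.

Now fix distinct $a,b\in A$. Then $v$-$a'$-$b$-$a$ is an induced $P_4$, and it is complete to the $n$-vertex clique $\{x': x\in A\setminus\{a,b\}\}$. So $G$ contains $P_4\vee K_n$, a contradiction.
\end{proof}

\begin{lemma}\label{lem:edge}
Let $K$ be a maximum clique of $G$. If $G$ is not complete, then there are vertices $u,v\notin K$ with a common nonneighbour in $K$ and at most $n-1$ common neighbours in $K$.
\end{lemma}

\begin{proof}
Take $v\notin K$, a nonneighbour $a\in K$ of $v$, and $u\in N(v)\setminus N(a)$. Since $u$ is distinct from $a$ and nonadjacent to it, $u\notin K$. The set $(K\setminus\{a\})\cup\{u,v\}$ is too large to be a clique, so some $b\in K\setminus\{a\}$ is nonadjacent to $u$ or to $v$. As $G$ is $2K_2$-free, $b$ is adjacent to exactly one of them. Hence $\{u,v,a,b\}$ induces a $P_4$. The common neighbours of $u$ and $v$ in $K$ form a clique complete to this $P_4$, so there are at most $n-1$ of them.
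\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:structure}]
Assume that $G$ is not complete, and take $K,u,v$ as in Lemma~\ref{lem:edge}. By Lemma~\ref{lem:anti}, each of $u$ and $v$ has at most $n+1$ nonneighbours in $K$. They share one of these, and every other vertex of $K$ that is a nonneighbour of neither is a common neighbour. Therefore
\[
\omega(G)=|K|\leq 2(n+1)-1+(n-1)=3n.\qedhere
\]
\end{proof}

\section{Conclusions}\label{sec:conc}

Answering a question of Dabrowski and Paulusma~\cite{DP18}, Ju and Huang used Theorem~\ref{thm:main} and the Lov\'asz theta function to compute the chromatic number of $(2K_2,P_4\vee K_n)$-free graphs in polynomial time, for fixed $n$. Theorem~\ref{thm:structure} makes the theta function unnecessary. Compute the graph $G'$ of Lemma~\ref{lem:reduce}. If $G'$ is complete, then $\chi(G)=|V(G')|$, and undoing the deletions gives an optimal colouring. Otherwise $\chi(G)\leq\binom{3n+1}{2}$. Since $2K_2$-free graphs are $P_5$-free, we can then finish as in~\cite{JH24}, using the theorem of Ho\`ang et al.~\cite{HKLSS10} that $k$-colourability of $P_5$-free graphs is decidable in polynomial time for each fixed $k$.

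We have not optimised the constants, and for $n=1$ the bound of~\cite{BRSV19} is better than that of Corollary~\ref{cor:colour}. However, the threshold $3n$ has the right order of magnitude: the graph $C_5\vee K_{n-1}$ is $(2K_2,P_4\vee K_n)$-free and has $\omega=n+1$ and $\chi=n+2$.

\begin{problem}
Determine the largest clique number of a $(2K_2,P_4\vee K_n)$-free graph with $\chi>\omega$. It lies between $n+1$ and $3n$.
\end{problem}

\end{document}
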